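# $F_q[G]$ AS A QUANTIZED HYPERALGEBRA, FOR EVERY REDUCTIVE GROUP $G$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F_q[G]$ be the set of elements of the quantum function algebra $F_q[G]$ which map the De Concini–Procesi form of $U_q(\mathfrak g)$ into $\mathbb Z[q,q^{-1}]$. Gavarini and Rakić found a PBW basis of this form for the monoid $M_n$, and spanning sets for $GL_n$ and $SL_n$. We prove that $\mathcal F_q[G]$ is free for every connected reductive group, and also for every normal reductive monoid. We give a closed formula for a basis, which lifts the PBW basis of the hyperalgebra $U_{\mathbb Z}(\mathfrak g^*)$. We also obtain the Hopf structure, the specializations at all roots of 1, and a presentation as an amalgamated product. For $GL_n$ and $SL_n$ we find bases made of ordered monomials, and we determine the missing relations of $\mathcal F_q[SL_n]$.

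## Introduction

Let $G$ be a connected reductive group with Lie algebra $\mathfrak g$, and put $A:=\mathbb Z[q,q^{-1}]$. The quantum group $U_q(\mathfrak g)$ has Lusztig's restricted $A$-form and the unrestricted $A$-form of De Concini and Procesi. Each determines by duality a form of $F_q[G]$. The first, $\mathfrak F_q[G]$, is a free $A$-module, thanks to its dual canonical basis. The second, $\mathcal F_q[G]$, was introduced by Gavarini [Ga], for semisimple $G$ and with coefficients in a field. He showed that it specializes at $q=1$ to the enveloping algebra of the dual Lie bialgebra $\mathfrak g^*$.

Over $A$, this form was studied by Gavarini and Rakić for $M_n$, $GL_n$ and $SL_n$ ([GR1] for $n=2$, [GR2] in general). They proved that $\mathcal F_q[M_n]$ has a basis of ordered monomials $\mathcal M_\tau$, $\tau\in M_n(\mathbb N)$, in quantum divided powers and binomial coefficients, and they gave a presentation. For the two groups they obtained spanning sets which are not bases ([GR2], Theorem 4.3 and Remarks 4.4). For $SL_n$ the defining relations remained undetermined ([GR2], Theorem 4.6(c)). To our knowledge no basis has been given since, even for $SL_2$.

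Here we treat all types, and we allow any normal monoid $M$ with unit group $G$. We construct an explicit $A$-basis of $\mathcal F_q[M]$ which is unitriangular with respect to PBW monomials (Theorem 4.3). We deduce that $\mathcal F_q[G]$ is a Hopf algebra over $A$, and we describe its specializations, with no condition on the characteristic or on the order of the root of 1 (Theorem 4.4). We then present $\mathcal F_q[M]$ by gluing $\mathfrak F_q[M]$ to an algebra of divided powers along $\dim G$ relations (Theorem 4.6).

For the groups of [GR2] we get more. Write $|\tau|$ for the sum of the entries of $\tau$, and $\tau''$ for the sum of its last row, and put $\tau':=|\tau|-\tau''$. Then
$$\big\{\mathcal M_\tau\, D_q^{-\lfloor |\tau|/(n+1)\rfloor}\big\}_{\tau}\qquad\text{and}\qquad \big\{\mathcal M_\tau\, t_{nn}^{\,\max(0,\lfloor \tau'/n\rfloor-\tau'')}\big\}_{\tau_{nn}=0}$$
are bases of $\mathcal F_q[GL_n]$ and $\mathcal F_q[SL_n]$ (Theorem 5.3). The missing relations are $\binom{D_q}{k}=0$ for $k\ge1$, and none can be omitted (Theorem 5.4).

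Our tool is the embedding of $F_q[M]$ into the dual quantum group, due to De Concini–Lyubashenko [DL] and Gavarini [Ga]. We also use an observation from [GR2], Proposition 4.9: the element inverted by this embedding is already invertible at roots of 1. We turn it into a partition of unity, which lets us patch each PBW monomial with an element of the dual canonical basis.

## § 1 Root data, monoids and $q$-numbers

**1.1 Root data.** Let $X$ be the character lattice of a maximal torus of $G$, of rank $r$, and let $X^\vee$ be its dual. We write $\alpha_i,\alpha_i^\vee$ $(i\in I)$ for the simple roots and coroots, $d_i$ for the symmetrizing integers, and $X^+$ for the dominant weights. If $N$ is the number of positive roots, then $\dim G=2N+r$. For $\nu=\sum\nu_i\alpha_i$ and $\lambda\in X$ put
$$\operatorname{ht}\nu:=\textstyle\sum\nu_i,\qquad \tilde\nu:=\sum\nu_id_i\alpha_i^\vee,\qquad(\nu,\lambda):=\langle\tilde\nu,\lambda\rangle .$$

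We fix a subgroup $Y\subseteq X^\vee$ of finite index containing all the $\tilde\alpha_i$. It will index the toral generators of the quantum group. The choice $Y=X^\vee$ is Lusztig's; for semisimple $G$, the span of the $\tilde\alpha_i$ gives Jimbo's algebra.

A basis $\mu_1,\dots,\mu_r$ of $X$ is *adapted* if there are positive integers $m_k$ with
$$Y=\{y\in X^\vee\mid\langle y,\mu_k\rangle\in m_k\mathbb Z\ \text{ for all }k\}.$$

**1.2 Monoids.** Let $\mathcal C\subseteq\mathbb R\otimes X$ be a rational polyhedral cone with non-empty interior, contained in the dominant chamber. Put $\Lambda:=\mathcal C\cap X$, and assume that a dominant weight lying below an element of $\Lambda$, in the dominance order, belongs to $\Lambda$. Such sets $\Lambda$ classify the normal reductive monoids $M$ with unit group $G$ (see [Vi]). For $\Lambda=X^+$ we have $M=G$. For $G=GL_n$ and $\Lambda$ the set of partitions we have $M=M_n$.

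We assume $\Lambda\neq X$. This only excludes the case where $M$ is a torus, in which $\mathcal F_q[M]$ is the ring $R$ of Lemma 1.6.

**Lemma 1.3.** *There is an adapted basis contained in $\Lambda$ such that $\mu_1$ is interior to $\mathcal C$.*

*Proof.* Adapted bases exist by the theory of elementary divisors. Put $m:=\prod m_k$. A basis congruent to an adapted one modulo $mX$ is again adapted. If $r=1$, a change of sign suffices.

If $r\ge2$, choose $\lambda\in X$ interior to $\mathcal C$ and not proportional to $\mu_1$. Choose $y\in X^\vee$ with $\langle y,\lambda\rangle=0$ and $\langle y,\mu_1\rangle$ large and positive. The automorphism $\mu\mapsto\mu+m\langle y,\mu\rangle\lambda$ of $X$ moves $\mu_1$ into the interior of $\mathcal C$. Now add large multiples of $m\mu_1$ to the other basis vectors. $\square$

**1.4 The dual hyperalgebra.** Let $\mathfrak n$ be the nilradical of a Borel subalgebra of the split $\mathbb Q$-form of $\mathfrak g$. As a Lie algebra,
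$$\mathfrak g^*=(\mathfrak n\oplus\mathfrak n)\rtimes(\mathbb Q\otimes X),$$
where $[\lambda,v]=(\nu,\lambda)v$ for $v$ of degree $\nu$ in either copy of $\mathfrak n$. The hyperalgebra $U_{\mathbb Z}(\mathfrak g^*)$ is generated by the two copies of Kostant's form $U_{\mathbb Z}(\mathfrak n)$ and by the integer-valued polynomials on $Y$. Its PBW basis consists of the products of $\prod_k\binom{\mu_k/m_k}{\kappa_k}$ with ordered monomials in divided powers of root vectors.

**1.5 $q$-binomial coefficients.** We view the group algebra $\mathbb Q(q)[X]$ as a ring of functions on $Y$, by $e^\lambda(y):=q^{\langle y,\lambda\rangle}$. Given an adapted basis, put $x_k:=e^{\mu_k}$ and
$$R:=\{h\in\mathbb Q(q)[X]\mid h(Y)\subseteq A\},\qquad R_+:=R\cap\mathbb Q(q)[x_1,\dots,x_r],$$
$$\binom{x_k}{n}:=\prod_{s=1}^n\frac{q^{m_k(1-s)}x_k-1}{q^{m_ks}-1},\qquad \pi_d:=\prod_{s=1}^d(1-q^s),\qquad\theta_d(x):=\prod_{s=0}^{d-1}(1-q^{-s}x).$$
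Note that $\pi_d\pi_{d'}$ divides $\pi_{d+d'}$, and that $\prod_{s=1}^n(1-q^{ms})$ divides $\pi_{mn}$.

The next lemma is known (cf. [DL], § 3, and [HH]).

**Lemma 1.6.** *As $\kappa$ ranges in $\mathbb N^r$, the products $\prod_k\binom{x_k}{\kappa_k}$ form an $A$-basis of $R_+$, and the products $\prod_kx_k^{-\lfloor\kappa_k/2\rfloor}\binom{x_k}{\kappa_k}$ form an $A$-basis of $R$.*

*Proof.* They are $\mathbb Q(q)$-bases of the polynomial ring and of the Laurent polynomial ring respectively. If $\langle y,\mu_k\rangle=m_kn_k$, their value at $y$ is a power of $q$ times the product of Gaussian binomials $\prod_k\binom{n_k}{\kappa_k}_{q^{m_k}}$. This lies in $A$. For $(n_k)\in\mathbb N^r$ these values form a triangular matrix with invertible diagonal entries, whence the claim. $\square$

**Lemma 1.7.** *For $x=e^\lambda$ we have $\theta_d(x)\in\pi_dR$ and $1-\theta_d(x)\in xA[x]$.*

*Proof.* For $n\in\mathbb Z$ we have $\theta_d(q^n)/\pi_d=\binom nd_q\in A$. Moreover $\theta_d(0)=1$. $\square$

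## § 2 Quantum groups and their integral forms

This section collects the standard results that we use.

**2.1 The algebra $U$.** Let $U=U_q(\mathfrak g)$ be generated over $\mathbb Q(q)$ by $E_i,F_i$ $(i\in I)$ and $K_y$ $(y\in Y)$, with the relations of [Lu1], § 3.1. Writing $\tilde K_\nu:=K_{\tilde\nu}$, the coproduct is given by
$$\Delta E_i=E_i\otimes1+\tilde K_{\alpha_i}\otimes E_i,\qquad\Delta F_i=F_i\otimes\tilde K_{-\alpha_i}+1\otimes F_i,\qquad \Delta K_y=K_y\otimes K_y .$$
Let $\sigma$ be the anti-automorphism which exchanges $E_i$ with $F_i$ and fixes each $K_y$. For $u\in U^-$ of weight $-\nu$ put $|u|:=\nu$.

We identify $U^-$ with Lusztig's algebra $\mathbf f$. It carries a twisted coproduct $u\mapsto\sum u_1\otimes u_2$ and a non-degenerate symmetric form, related by $(vv',u)=\sum(v,u_1)(v',u_2)$. By [Lu1], §§ 1.2 and 3.1.5,
$$\Delta u=\sum u_2\otimes u_1\tilde K_{-|u_2|},\qquad\Delta(\sigma u)=\sum\sigma(u_2)\tilde K_{|u_1|}\otimes\sigma(u_1).\tag{2.1}$$

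For $\lambda\in X^+$, let $V(\lambda)$ be the simple module with highest weight vector $v_\lambda$. It has a non-degenerate symmetric form with $(v_\lambda,v_\lambda)=1$ and $(uv,w)=(v,\sigma(u)w)$.

**2.2 PBW and canonical bases.** Fix a reduced expression of the longest element of the Weyl group, with root vectors $F_\beta\in U^-$. For $a=(a_\beta)\in\mathbb N^N$ let $F^{(a)}$ be the ordered product of the divided powers $F_\beta^{(a_\beta)}$. Put
$$\nu(a):=\sum_\beta a_\beta\beta,\qquad s_a:=\prod_\beta\prod_{n=1}^{a_\beta}\big(1-q^{-n(\beta,\beta)}\big).$$

*(a)* The $F^{(a)}$ form a basis of the $A$-algebra $\mathfrak U^-$ generated by the $F_i^{(n)}$, and $(F^{(a)},F^{(b)})=\delta_{ab}/s_a$ ([Lu1], 38.2.3 and § 41.1). At $q=1$ this is the PBW basis of $U_{\mathbb Z}(\mathfrak n)$, up to signs.

*(b)* The canonical basis $\{B_a\}$ of $\mathfrak U^-$ can be indexed so that $F^{(a)}\in\pm B_a+\sum_{b>a}AB_b$, for the lexicographic order ([Ki], Theorem 4.29).

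*(c)* Let $n_i(a)\le\nu(a)_i$ be the largest $n$ with $B_a\in U^-F_i^n$. Then $B_av_\lambda\ne0$ if and only if $\langle\alpha_i^\vee,\lambda\rangle\ge n_i(a)$ for all $i$. The non-zero vectors $B_av_\lambda$ form a basis of $V(\lambda)$ ([Lu1], 14.4.11). We denote the dual basis by $\{v_a^\lambda\}$.

**2.3 The unrestricted form.** Put $\overline F{}^a:=s_aF^{(a)}$ and $\overline E{}^a:=\sigma(\overline F{}^a)$. Up to a unit of $A$, $\overline F{}^a$ is an ordered monomial in the rescaled root vectors $(1-q^{-(\beta,\beta)})F_\beta$. These monomials span the lattice dual to $\mathfrak U^-$, which is a subalgebra. The De Concini–Procesi form is
$$\mathcal U=\bigoplus_{b,y,a}A\,\overline F{}^bK_y\overline E{}^a .$$
It is a Hopf $A$-subalgebra of $U$ ([DP], § 12; see [HL], § 5, for the ground ring $A$).

**2.4 Quantum function algebras.** Let $C(\lambda)\subset U^*$ be the space of matrix coefficients of $V(\lambda)$. Then $F_q[M]:=\bigoplus_{\lambda\in\Lambda}C(\lambda)$ is a bialgebra, and a Hopf algebra if $M=G$. Let $1_\mu$ denote the projection onto the weight space $\mu$. We put
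$$\mathcal F_q[M]:=\{f\in F_q[M]\mid f(\mathcal U)\subseteq A\},$$
$$\mathfrak F_q[M]:=\{f\in F_q[M]\mid f\big(F^{(b)}1_\mu\,\sigma(F^{(a)})\big)\in A\ \text{ for all }b,\mu,a\}.$$
The latter is the usual form of Lusztig, and it is an $A$-bialgebra ([Lu1], § 29.5).

**2.5 The dual canonical basis.** Let $J:=\mathbb N^N\times\mathbb N^N$. For $j=(b,a)\in J$ put $|j|:=\operatorname{ht}\nu(b)+\operatorname{ht}\nu(a)$, $s_j:=s_bs_a$, and
$$\Lambda_j:=\{\lambda\in\Lambda\mid\langle\alpha_i^\vee,\lambda\rangle\ge\max(n_i(b),n_i(a))\ \text{ for all }i\}.$$
We well-order $J$ first by $|j|$ and then lexicographically.

By the refined Peter–Weyl theorem ([Ka], § 7; [Lu1], § 29.3; [Lu2], § 4), the dual canonical basis of $\mathfrak F_q[M]$ can be written as $\{g_j^\lambda\mid j\in J,\ \lambda\in\Lambda_j\}$, with the following properties. The element $g_j^\lambda$ lies in $\bigoplus_{\lambda'\le\lambda}C(\lambda')$. It is a weight vector for both the left and the right action of the $K_y$. Its component in $C(\lambda)$ is $u\mapsto(v_b^\lambda,uv_a^\lambda)$. In particular, the $g_j^\lambda$ form a $\mathbb Q(q)$-basis of $F_q[M]$.

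## § 3 Embedding $F_q[M]$ into the dual quantum group

**3.1 The algebra $\mathbf H$.** For $h\in\mathbb Q(q)[X]$ and homogeneous $v,w\in U^-$, define $[h;v,w]\in U^*$ by
$$[h;v,w]\big(uK_y\sigma(u')\big):=h\big(y+\widetilde{|w|}\big)\,(v,u)\,(w,u')\qquad(u,u'\in U^-).$$
By (2.1),
$$\Delta\big(uK_y\sigma(u')\big)=\sum q^{-(|u_1'|,|u_2'|)}\;u_2K_y\tilde K_{|u'_1|}\sigma(u'_2)\otimes u_1K_y\tilde K_{-|u_2|}\sigma(u_1').$$
Hence, with $\gamma:=|v|+|w|$,
$$[h;v,w]\cdot[h';v',w']=q^{-(|w|,|w'|)}\,\big[h\cdot h'(\,\cdot-\tilde\gamma)\,;\,v'v,\,w'w\big].\tag{3.1}$$

We write $h$ for $[h;1,1]$, and $z_j:=[1;F^{(b)},F^{(a)}]$ for $j=(b,a)$. By (3.1), the modules
$$\mathbf H:=\bigoplus_j\mathbb Q(q)[X]\,z_j\ \supset\ \mathfrak H:=\bigoplus_jR\,z_j\ \supset\ \mathcal H:=\bigoplus_jA[X]\,s_jz_j$$
are algebras, graded by $|j|$. Up to exchanging the two Borel subalgebras, they are the algebras used in [Ga], §§ 5–6, and in [GR2], § 2.5.

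**Proposition 3.2.** *We have $F_q[M]\subseteq\mathbf H$, and*
$$\mathcal F_q[M]=F_q[M]\cap\mathfrak H,\qquad\mathfrak F_q[M]=F_q[M]\cap\mathcal H .$$

*Proof.* By § 2.2(a), the value of $hz_j$ at $\overline F{}^{b'}K_y\overline E{}^{a'}$ is $h\big(y+\widetilde{\nu(a)}\big)$ if $(b',a')=j$, and is $0$ otherwise. So $\mathfrak H$ is the set of elements of $\mathbf H$ which are $A$-valued on $\mathcal U$. Since $K_y=\sum_\mu q^{\langle y,\mu\rangle}1_\mu$ on every $V(\lambda)$, each $f\in F_q[M]$ is the finite sum
$$f=\sum_{j=(b,a)}\ \sum_{\mu\in X}q^{-(\nu(a),\mu)}\,f\big(F^{(b)}1_\mu\,\sigma(F^{(a)})\big)\;e^\mu s_jz_j .\tag{3.2}$$
All the claims follow. $\square$

**Lemma 3.3.**

*(a) Let $\lambda\in\Lambda$ satisfy $\langle\alpha_i^\vee,\lambda\rangle\ge\nu(a)_i$ for all $i$. Then $e^\lambda z_{(a,0)}$ and $e^\lambda z_{(0,a)}$ lie in $\mathcal F_q[M]$. In particular, $e^\lambda\in\mathcal F_q[M]$ for all $\lambda\in\Lambda$.*

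*(b) For $\lambda\in\Lambda_j$ we have $\;g_j^\lambda\in A^\times e^\lambda s_jz_j+\sum_{j'<j}A[X]\,s_{j'}z_{j'}$.*

*Proof.* *(a)* By § 2.2(c), the map $u\mapsto uv_\lambda$ is injective in degree $\nu(a)$. So there is $w\in V(\lambda)$ with $(w,\overline F{}^{a'}v_\lambda)=\delta_{aa'}$ for all $a'$. Up to powers of $q$, the two elements are the matrix coefficients $u\mapsto(w,uv_\lambda)$ and $u\mapsto(v_\lambda,uw)$. They also belong to $\mathfrak H$.

*(b)* We use (3.2). Suppose that $g_j^\lambda\big(F^{(b')}1_\mu\sigma(F^{(a')})\big)\ne0$. By § 2.5 we have $\mu\le\lambda$ and
$$\nu(b)-\nu(b')=\nu(a)-\nu(a')=\lambda-\mu .$$
If $\mu\ne\lambda$, then $|j'|<|j|$. If $\mu=\lambda$, only the component in $C(\lambda)$ contributes, and the value is $(v_b^\lambda,F^{(b')}v_\lambda)\,(v_a^\lambda,F^{(a')}v_\lambda)$. By § 2.2(b) this vanishes unless $b'\le b$ and $a'\le a$, and it is $\pm1$ for $j'=j$. $\square$

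## § 4 The structure of $\mathcal F_q[M]$: basis, specializations and presentation

**4.1 Summary.** The PBW monomials of $\mathfrak H$ have the right denominators, but they need not belong to $F_q[M]$. The dual canonical basis elements belong to $F_q[M]$, but they need not stay integral when divided by those denominators. Lemma 1.7 lets us combine the two without changing the leading term. This gives the basis, and the same lemma then gives the specializations and the presentation.

**4.2 Construction of the basis.** Fix an adapted basis as in Lemma 1.3, and $c\in\mathbb N$ with $c\mu_1-\mu_k\in\Lambda$ for all $k$. Note that $\langle\alpha_i^\vee,\mu_1\rangle\ge1$ for all $i$. Put
$$t:=x_1,\qquad T:=R\cap\mathbb Q(q)[t^{\pm1}],\qquad T_+:=R\cap\mathbb Q(q)[t]=\bigoplus_{n\ge0} A\binom tn .$$
By Lemma 3.3(a), $T_+\subseteq\mathcal F_q[M]$.

We well-order $J\times\mathbb N^{r-1}$ lexicographically. For an element $\tau=(j;\kappa_2,\dots,\kappa_r)$, with $j=(b,a)$, put
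$$Z_\tau:=\prod_{k\ge2}x_k^{-\lfloor\kappa_k/2\rfloor}\binom{x_k}{\kappa_k}\cdot z_j,\qquad s_\tau:=s_j\prod_{k\ge2}\prod_{n=1}^{\kappa_k}(1-q^{m_kn}),$$
$$d(\tau):=\sum_\beta(\beta,\beta)(a_\beta+b_\beta)+\sum_{k\ge2}m_k\kappa_k,\qquad e(\tau):=|j|+c\sum_{k\ge2}\kappa_k .$$
Then $s_\tau$ divides $\pi_{d(\tau)}$. By Lemma 1.6, the $Z_\tau$ form a basis of $\mathfrak H$ as a left $T$-module, and a basis of $\mathbf H$ over $\mathbb Q(q)[t^{\pm1}]$.

Lemma 3.3(a) and (3.1) give $t^{|j|}z_j\in\mathcal F_q[M]$. Also, $c\kappa_k\mu_1+l\mu_k\in\Lambda$ whenever $|l|\le\kappa_k$. Therefore
$$t^{e(\tau)}Z_\tau\in\mathcal F_q[M].\tag{4.1}$$

Let $\iota:\mathbb N\to\mathbb Z$ be the bijection with values $0,1,-1,2,-2,\dots$. For $n\in\mathbb Z$ put
$$\lambda(\tau,n):=n\mu_1+\sum_{k\ge2}\iota(\kappa_k)\mu_k .$$
The set of $n$ with $\lambda(\tau,n)\in\Lambda_j$ contains $e(\tau)$ and is stable under $n\mapsto n+1$. It is bounded below, because $-\mu_1\notin\mathcal C$. Let $n(\tau)\le e(\tau)$ be its least element.

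The Laurent polynomial $x_k^{-\lfloor l/2\rfloor}\binom{x_k}l$ involves only the exponents $\iota(0),\dots,\iota(l)$. Its coefficient of $x_k^{\iota(l)}$ is a unit of $A$ divided by $\prod_{n=1}^l(1-q^{m_kn})$. So Lemma 3.3(b) gives
$$g_j^{\lambda(\tau,n)}\in A^\times s_\tau\,t^nZ_\tau+\sum_{\rho<\tau}TZ_\rho\qquad\text{for all }n\ge n(\tau).\tag{4.2}$$
Each element of the dual canonical basis occurs here for exactly one pair $(\tau,n)$.

Let $g_\tau$ be the multiple of $g_j^{\lambda(\tau,n(\tau))}$ for which the unit in (4.2) equals $1$. Finally, define
$$\theta_\tau:=\theta_{d(\tau)+1}\big(t^{\,e(\tau)-n(\tau)}\big),\qquad P_\tau:=\frac{\theta_\tau}{s_\tau}\;g_\tau+(1-\theta_\tau)\;t^{\,n(\tau)}Z_\tau .\tag{4.3}$$

**Theorem 4.3.** *Let $M$ be a connected reductive group or a normal reductive monoid, as in § 1.2.*

*(a) Each $P_\tau$ belongs to $\mathcal F_q[M]$, and*
$$P_\tau\in t^{\,n(\tau)}Z_\tau+(q-1)\sum_{\rho<\tau}TZ_\rho .$$

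*(b) The $P_\tau$ form a basis of $\mathcal F_q[M]$ as a left $T_+$-module. Hence $\mathcal F_q[M]$ is a free $A$-module, with basis*
$$\mathcal B_M:=\Big\{\binom tn P_\tau\ \Big|\ (n,\tau)\in\mathbb N\times J\times\mathbb N^{r-1}=\mathbb N^{\dim G}\Big\}.$$

*Proof.* *(a)* Since $(q-1)s_\tau$ divides $\pi_{d(\tau)+1}$, Lemma 1.7 gives $\theta_\tau/s_\tau\in(q-1)T_+$. As $g_\tau\in\mathfrak F_q[M]\subseteq\mathcal F_q[M]$, the first summand of (4.3) lies in $\mathcal F_q[M]$. By the same lemma the second summand lies in $A[t]\,t^{e(\tau)}Z_\tau$, hence in $\mathcal F_q[M]$ by (4.1). The last claim follows from (4.2) and the identity
$$P_\tau-t^{n(\tau)}Z_\tau=\frac{\theta_\tau}{s_\tau}\big(g_\tau-s_\tau t^{n(\tau)}Z_\tau\big).$$

*(b)* The $P_\tau$ are independent over $T_+$ by (a). Let $0\ne f\in\mathcal F_q[M]$. Expand $f$ in the $Z_\rho$, and let $hZ_\tau$, with $0\neq h\in T$, be the term of largest index.

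Now expand $f$ over $\mathbb Q(q)$ in the dual canonical basis. By (4.2), the leading terms of distinct basis elements are linearly independent, so they cannot cancel. Therefore $h\in t^{n(\tau)}\mathbb Q(q)[t]$. As $t$ is invertible in $R$, the element $h':=t^{-n(\tau)}h$ lies in $T_+$.

By (a), $f-h'P_\tau$ belongs to $\mathcal F_q[M]$ and involves only indices smaller than $\tau$. The indices are well-ordered, so the claim follows by induction. $\square$

**Theorem 4.4.**

*(a) $\mathcal F_q[M]$ is an $A$-form of $F_q[M]$ as a bialgebra, and as a Hopf algebra if $M=G$.*

*(b) Let $\Bbbk$ be a commutative $A$-algebra. If $q^\ell=1$ in $\Bbbk$ for some $\ell\ge1$, then $\Bbbk\otimes_A\mathcal F_q[M]\cong\Bbbk\otimes_A\mathfrak H$. If all the $1-q^\ell$ $(\ell\ge1)$ are invertible in $\Bbbk$, then $\Bbbk\otimes_A\mathfrak F_q[M]\cong\Bbbk\otimes_A\mathcal F_q[M]$. Both isomorphisms are induced by the inclusions.*

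*(c) The bialgebra $\mathcal F_q[M]/(q-1)$ is isomorphic to $U_{\mathbb Z}(\mathfrak g^*)$, and $\mathcal B_M$ specializes to its PBW basis, up to signs.*

*Proof.* *(a)* $\mathcal F_q[M]$ is an algebra by Proposition 3.2. It contains $\mathfrak F_q[M]$, so $\mathcal B_M$ is a $\mathbb Q(q)$-basis of $F_q[M]$.

Given $f\in\mathcal F_q[M]$, write $\Delta f=\sum_{P\in\mathcal B_M}P\otimes f_P$. For $u\in\mathcal U$, the function $\sum_Pf_P(u)P$ sends $u'$ to $f(u'u)$, so it lies in $\mathcal F_q[M]$. By Theorem 4.3 every $f_P(u)$ lies in $A$. Hence $f_P\in\mathcal F_q[M]$. The claims on the counit and the antipode hold because $\mathcal U$ contains $1$ and is stable under the antipode.

*(b)* By Proposition 3.2, the map $\mathcal F_q[M]/(\pi_\ell)\to\mathfrak H/(\pi_\ell)$ is injective. Let $f\in\mathfrak H$. By (4.1), $t^mf\in\mathcal F_q[M]$ for some $m\ge1$. Then Lemma 1.7 gives
$$f=\theta_\ell(t^m)f+\big(1-\theta_\ell(t^m)\big)f\in\pi_\ell\,\mathfrak H+\mathcal F_q[M].$$
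So the map is bijective, which proves the first claim. The second holds because each element of $\mathfrak H$ is carried into $\mathcal H$ by some $\pi_d$.

*(c)* By Lemma 1.6, $R/(q-1)$ is the ring of integer-valued polynomials on $Y$, and each $e^\lambda$ becomes $1$ in it. So (b), (3.1) and § 2.2(a) identify the algebra $\mathcal F_q[M]/(q-1)$ with $U_{\mathbb Z}(\mathfrak g^*)$. The claim on $\mathcal B_M$ follows from Theorem 4.3(a).

It remains to compare the coproducts. Let $\mathfrak J$ be the kernel of the counit of $\mathfrak F_q[M]$. Since $q-1$ divides $s_j$ for $j\ne0$, and $e^\lambda-1\in(q-1)R$, we have $\mathfrak J\subseteq(q-1)\mathcal F_q[M]$. For $f\in\mathfrak J$ we have $\Delta f-f\otimes1-1\otimes f\in\mathfrak J\otimes\mathfrak J$, so $f/(q-1)$ is primitive modulo $q-1$.

Apply this to $f=x_k-1$, and to $f=t\,s_jz_j$ with $|j|=1$. We find that non-zero multiples of a set of Lie generators of $\mathfrak g^*$ are primitive. As $U_{\mathbb Z}(\mathfrak g^*)$ is free over $\mathbb Z$, the coproduct is the standard one. $\square$

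**4.5 An algebra of divided powers.** Now let $\mu_1,\dots,\mu_r$ be any adapted basis contained in $\Lambda$. For each $i\in I$ choose $\varpi_i$ among the $\mu_k$ with $\langle\alpha_i^\vee,\varpi_i\rangle\ge1$, and put $\varpi(\nu):=\sum\nu_i\varpi_i$. Define
$$\mathbf f_\beta:=[e^{\varpi(\beta)};F_\beta,1],\qquad\mathbf e_\beta:=[e^{\varpi(\beta)};1,F_\beta],\qquad\hat z_{(b,a)}:=e^{\varpi(\nu(b)+\nu(a))}z_{(b,a)} .$$
Up to a power of $q$, $\hat z_j$ is an ordered product of divided powers of the $\mathbf f_\beta$ and $\mathbf e_\beta$. By (3.1), Proposition 3.2 and Lemma 3.3(a), we have subalgebras
$$\mathfrak D:=\bigoplus_jR_+\,\hat z_j\subseteq\mathcal F_q[M],\qquad\mathcal D:=\bigoplus_jA[x_1,\dots,x_r]\,s_j\hat z_j\subseteq\mathfrak D\cap\mathfrak F_q[M].$$

Thus $\mathfrak D$ is the twisted tensor product of $R_+$ and two copies of $(\mathfrak U^-)^{\rm op}$, with multiplication given by (3.1). It is generated by the $\binom{x_k}n$, the $\mathbf f_{\alpha_i}^{(n)}$ and the $\mathbf e_{\alpha_i}^{(n)}$. The algebra $\mathcal D$ is generated by the $\dim G$ elements
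$$x_k,\qquad(1-q^{-(\beta,\beta)})\,\mathbf f_\beta,\qquad(1-q^{-(\beta,\beta)})\,\mathbf e_\beta .\tag{4.4}$$

**Theorem 4.6.** *$\mathcal F_q[M]$ is the quotient of the free product of the $A$-algebras $\mathfrak F_q[M]$ and $\mathfrak D$ by the $\dim G$ relations which identify the two copies of each element (4.4).*

*Proof.* Let $\mathcal P$ be this quotient, and $p:\mathcal P\to\mathcal F_q[M]$ the natural map. Both $\mathfrak F_q[M]$ and $\mathfrak D$ embed into $\mathcal P$, and $p$ is injective on each of them. The two copies of $\mathcal D$ coincide in $\mathcal P$. Put $\phi:=x_1\cdots x_r$; by (3.1), $\phi\mathfrak D=\mathfrak D\phi$.

Each element of $\mathfrak H$ (resp. of $\mathfrak D$) is carried into $\mathcal H$ (resp. into $\mathcal D$) by some $\pi_d$. Each element of $\mathfrak H$ (resp. of $\mathcal H$) is carried into $\mathfrak D$ (resp. into $\mathcal D$) by some power of $\phi$. Hence every $f\in\mathcal F_q[M]$ satisfies
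$$\pi_df\in\mathfrak F_q[M]\quad\text{and}\quad\phi^mf\in\mathfrak D\qquad\text{for all large }d,m.\tag{4.5}$$
Inside $\mathcal P$, the elements of $\mathfrak F_q[M]$ and of $\mathfrak D$ also satisfy (4.5), because the copies of $\mathcal D$ coincide. Property (4.5) is preserved by sums. It is preserved by products, as $\pi_d\pi_{d'}\mid\pi_{d+d'}$ and $\phi\mathfrak D=\mathfrak D\phi$. So it holds for every $f\in\mathcal P$.

By Lemma 1.7 there are $u,v\in R_+$ with $u\pi_d+v\phi^m=1$. Thus, in either algebra,
$$f=u\,(\pi_df)+v\,(\phi^mf).$$
For $f\in\mathcal F_q[M]$ this shows that $p$ is onto. For $f\in\ker p$, (4.5) forces $\pi_df=\phi^mf=0$, and so $f=0$. $\square$

**4.7 Remarks.**

*(a)* Let $G$ be semisimple and simply connected, with Lusztig's or Jimbo's lattice $Y$. In § 4.5 one can take the fundamental weights as adapted basis. The generators of $\mathfrak D$ are then binomial coefficients in the principal quantum minors and divided powers of $2r$ rescaled quantum minors.

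*(b)* One may replace $d(\tau)+1$ by $d(\tau)+\ell$ in (4.3), for any $\ell\geq1$. The same proof gives a basis which reduces to PBW monomials at every root of 1 of order at most $\ell$.

*(c)* In general the elements of $\mathcal B_M$ are monomials only up to lower terms. For $GL_n$ and $SL_n$ we now give bases made of actual monomials.

## § 5 Monomial bases and relations for $\mathcal F_q[GL_n]$ and $\mathcal F_q[SL_n]$

**5.1 Notation.** Let $n\ge2$ and $Y=X^\vee$. Here $X=\bigoplus_k\mathbb Z\varepsilon_k$ for $GL_n$, and $X$ is the quotient of this lattice by $\sum_k\varepsilon_k$ for $SL_n$. We now put $x_k:=e^{\varepsilon_k}$, and all binomial coefficients are taken with $m_k=1$.

Let $t_{ij}$ be the matrix coefficients of the vector representation. The ordered monomials in the $t_{ij}$ form a basis of $F_q[M_n]$. The quantum determinant $D_q=x_1\cdots x_n$ is central, $F_q[GL_n]=F_q[M_n][D_q^{-1}]$, and $F_q[SL_n]=F_q[M_n]/(D_q-1)$.

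Put $\mathbf t_{ij}:=t_{ij}/(q-q^{-1})$. From now on $\tau$ denotes a matrix in $M_n(\mathbb N)$, and
$$\mathcal M_\tau:=\prod_{i<j}\mathbf t_{ij}^{(\tau_{ij})}\ \prod_k\binom{t_{kk}}{\tau_{kk}}\ \prod_{i>j}\mathbf t_{ij}^{(\tau_{ij})},$$
for a fixed order of the factors. We use [GR2], Theorem 4.3(a): *the $\mathcal M_\tau$ form an $A$-basis of $\mathcal F_q[M_n]$.*

The following lemma refines the lowest-term argument in the proof of that theorem.

**Lemma 5.2.** *Let $G=GL_n$ and let $\tau$ range in $M_n(\mathbb N)$, or let $G=SL_n$ and let $\tau$ range over the matrices with $\tau_{nn}=0$. For each $\tau$, let $\psi_\tau$ be a non-negative power of $D_q^{-1}$ or of $t_{nn}$. Then a $\mathbb Q(q)$-linear combination of the $\mathcal M_\tau\psi_\tau$ lies in $\mathcal F_q[G]$ if and only if all its coefficients lie in $A$. In particular, these elements are linearly independent.*

*Proof.* For $u,u'\in U^-$ we have
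$$t_{ij}\big(uK_y\sigma(u')\big)=\sum_{k\le\min(i,j)}t_{ik}(u)\,x_k(y)\,t_{kj}(\sigma u'),$$
and the $k$-th summand has degree $i+j-2k$ in $\mathbf H$. So the lowest component of $t_{ii}$ is $x_i$. That of $t_{ij}$ has the form $[x_i;1,w]$ if $i<j$, and $[x_j;v,1]$ if $i>j$.

Put $\mathfrak N^+:=\bigoplus_aAz_{(0,a)}$ and $\mathfrak N^-:=\bigoplus_bAz_{(b,0)}$. It follows that
$$\prod_{i<j}\mathbf t_{ij}^{(\tau_{ij})}=e^\mu w_\tau^++\text{terms of higher degree},$$
for some $\mu\in X$ and some $w_\tau^+\in\mathfrak N^+$ of degree $\sum_{i<j}(j-i)\tau_{ij}$. Here $w_\tau^+$ is integral because the left-hand side lies in $\mathfrak H$. It depends only on the strictly upper part of $\tau$. Define $w^-_\tau\in\mathfrak N^-$ likewise.

We claim that the $w_\tau^+$, indexed by strictly upper parts, form a basis of $\mathfrak N^+$. The projection of $\mathbf H$ which kills the terms in $z_{(b,a)}$ with $b\ne0$ is an algebra map. It kills $t_{ij}$ for $i>j$, and sends the other $t_{ij}$ to their lowest components. So it maps $\mathcal F_q[M_n]$ into $\sum_\tau Rw_\tau^+$. By Lemma 3.3(a), each $z_{(0,a)}$ therefore lies in $\sum_\tau Rw_\tau^+$. Evaluating the coefficients at $0\in Y$, we see that the $w_\tau^+$ span $\mathfrak N^+$. In each degree their number equals the rank of $\mathfrak N^+$, which proves the claim.

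The same argument applies to $\mathfrak N^-$. So the products $w_\tau^+w_\tau^-$, indexed by the off-diagonal parts of $\tau$, form a basis of $\mathfrak H$ over $R$. This also holds for $SL_n$, since restriction to $U_q(\mathfrak{sl}_n)$ does not affect $\mathfrak N^\pm$.

By (3.1), the lowest component of $\mathcal M_\tau\psi_\tau$ is a power of $q$ times
$$e^{\mu(\tau)}\prod_k\binom{q^{c_k}x_k}{\tau_{kk}}\cdot w_\tau^+w_\tau^- .\tag{5.1}$$
Here $\mu(\tau)\in X$, and the integers $c_k$ depend only on the off-diagonal part of $\tau$.

All the $\mathcal M_\tau\psi_\tau$ lie in $\mathcal F_q[G]$. Suppose that $f=\sum\chi_\tau\mathcal M_\tau\psi_\tau$ lies in $\mathcal F_q[G]$ and that some $\chi_\tau$ is not in $A$. Discard the terms with $\chi_\tau\in A$. Among the remaining indices choose $\tau$ for which (5.1) has least degree. Choose it, moreover, with minimal diagonal among the remaining indices having the same off-diagonal part.

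The coefficient of $w_\tau^+w_\tau^-$ in $f$ lies in $R$, and only the terms (5.1) with this off-diagonal part contribute to it. Evaluate it at a point $y\in Y$ with $\langle y,\varepsilon_k\rangle=\tau_{kk}-c_k$, for all $k$ if $G=GL_n$ and for all $k<n$ if $G=SL_n$. By the minimality of the diagonal, the value is $\chi_\tau$ times a power of $q$. So $\chi_\tau\in A$, a contradiction.

Independence follows, since a non-trivial linear relation could be rescaled to have a coefficient outside $A$. $\square$

Recall that $\tau'$ is the sum of the first $n-1$ rows of $\tau$, that $\tau''$ is the sum of its last row, and that $|\tau|=\tau'+\tau''$. Put $m(\tau):=\max(\tau'',\lfloor\tau'/n\rfloor)$.

**Theorem 5.3.**

*(a) The monomials $\mathcal M_\tau D_q^{-\lfloor|\tau|/(n+1)\rfloor}$, for $\tau\in M_n(\mathbb N)$, form an $A$-basis of $\mathcal F_q[GL_n]$.*

*(b) The monomials $\mathcal N_\tau:=\mathcal M_\tau\,t_{nn}^{\,m(\tau)-\tau''}$, for $\tau\in M_n(\mathbb N)$ with $\tau_{nn}=0$, form an $A$-basis of $\mathcal F_q[SL_n]$.*

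*Proof.* By Lemma 5.2, it is enough to show that these elements span $F_q[G]$ over $\mathbb Q(q)$. We know that they are independent, so we count dimensions.

*(a)* Let $V_m$ be $D_q^{-m}$ times the space of elements of $F_q[M_n]$ of degree at most $(n+1)m+n$ in the $t_{ij}$. Since $D_q$ has degree $n$, the $V_m$ increase with $m$, and their union is $F_q[GL_n]$. The listed monomials with $|\tau|\le(n+1)m+n$ lie in $V_m$, and their number is $\dim V_m$. So they span $V_m$.

*(b)* Give $F_q[M_n]$ the bigrading by the degree in the first $n-1$ rows and the degree in the last row. Let $W_m$ be the sum of the components of bidegree $(d,m)$ with $d\le nm+n-1$.

Since $D_q$ has bidegree $(n-1,1)$, we have $D_qW_m\subseteq W_{m+1}$. For the same reason, every bihomogeneous element is carried into some $W_m$ by a power of $D_q$. Also $\mathcal N_\tau\in W_{m(\tau)}$.

In an ordered monomial belonging to $W_m$, the exponent of $t_{nn}$ is determined by the other exponents. So $\dim W_m$ is the number of $\tau$ with $\tau_{nn}=0$ and $m(\tau)\le m$. The corresponding elements $D_q^{m-m(\tau)}\mathcal N_\tau$ of $W_m$ are independent, because their images in $F_q[SL_n]$ are. Hence they span $W_m$. It follows that
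$$F_q[GL_n]=\sum_{\tau_{nn}=0}\mathbb Q(q)[D_q^{\pm1}]\;\mathcal N_\tau ,\tag{5.2}$$
and we conclude by setting $D_q=1$. $\square$

**Theorem 5.4.** *The restriction maps from $\mathcal F_q[M_n]$ and from $\mathcal F_q[GL_n]$ to $\mathcal F_q[SL_n]$ are onto. In both cases the kernel is generated by the central elements $\binom{D_q}k$, $k\ge1$, and by no proper subset of them. So any presentation of $\mathcal F_q[M_n]$, such as that of [GR2], Theorem 4.6(a), becomes a presentation of $\mathcal F_q[SL_n]$ on adding the relations*
$$\binom{D_q}k=0\qquad(k\ge1).$$

*Proof.* Surjectivity follows from Theorem 5.3(b). The elements $\binom{D_q}k$ lie in $R\cap F_q[M_n]\subseteq\mathcal F_q[M_n]$, and they restrict to $0$ for $k\ge1$.

Let $f\in\mathcal F_q[GL_n]$, and write $f=\sum h_\tau(D_q)\mathcal N_\tau$ as in (5.2). For $l\in\mathbb Z$ put $y=(0,\dots,0,l)$. The function $u\mapsto f(K_yu)$ on $U_q(\mathfrak{sl}_n)$ lies in $\mathcal F_q[SL_n]$, and it equals
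$$\sum_\tau q^{\,l\,m(\tau)}\,h_\tau(q^l)\,\mathcal N_\tau .$$
By Theorem 5.3(b), $h_\tau(q^l)\in A$ for all $l$. By Lemma 1.6, $h_\tau(D_q)$ is then an $A$-linear combination of the $D_q^{-\lfloor k/2\rfloor}\binom{D_q}k$. If $f$ restricts to $0$, then $h_\tau(1)=0$ for all $\tau$, so only terms with $k\ge1$ occur. This settles the case of $GL_n$.

Let $\mathcal I$ be the ideal of $\mathcal F_q[M_n]$ generated by the $\binom{D_q}k$, $k\ge1$, and let $f\in\mathcal F_q[M_n]$ restrict to $0$. By the previous case and Theorem 5.3(a), $D_q^mf\in\mathcal I$ for large $m$. As $D_q-1\in\mathcal I$, we get $f\in\mathcal I$.

Finally, fix $\ell\ge1$. Evaluate at $K_{(0,\dots,0,\ell)}$ and send $q$ to a primitive $\ell$-th root of 1 in $\mathbb C$. This defines a ring homomorphism on $\mathcal F_q[GL_n]$. It maps $\binom{D_q}\ell$ to $1$, and it maps $\binom{D_q}k$ to $0$ for every other $k\ge1$. So $\binom{D_q}\ell$ is not in the ideal generated by the others. $\square$

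**5.5 Remark.** The usual PBW basis of $\mathfrak F_q[SL_n]$ is selected by the condition $\min_k\tau_{kk}=0$. The same condition does not select a basis among the $\mathcal M_\tau$. Indeed $\binom{t_{kk}}1$ specializes to $\varepsilon_k$ at $q=1$, so $\sum_k\binom{t_{kk}}1$ is divisible by $q-1$ in $\mathcal F_q[SL_n]$.

## List of symbols

- $X$, $Y$, $\mu_k$, $m_k$, $\Lambda$: §§ 1.1–1.2.
- $R$, $R_+$, $\pi_d$, $\theta_d$: § 1.5.
- $\mathcal U$, $\mathcal F_q[M]$, $\mathfrak F_q[M]$, $\Lambda_j$, $s_j$, $g_j^\lambda$: §§ 2.3–2.5.
- $\mathbf H$, $\mathfrak H$, $\mathcal H$, $z_j$: § 3.1.
- $T$, $T_+$, $Z_\tau$, $P_\tau$: § 4.2.
- $\mathfrak D$, $\mathcal D$: § 4.5.
- $\mathcal M_\tau$, $\mathcal N_\tau$: § 5.
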